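\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\numberwithin{equation}{section}

\title[Charts on quotient sheaves of algebraic supergroups]
{Explicit charts on quotient sheaves\\ of algebraic supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Masuoka and Zubkov proved that, over any field of characteristic $\neq 2$, the quotient sheaf
$G \tilde{/} H$ of an algebraic affine supergroup by a closed supersubgroup is a Noetherian superscheme.
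We give a short proof, the same in all these characteristics, by writing down affine charts.
It rests on the existence of quotients of ordinary algebraic groups and on one computation
in which products of odd elements are set to zero.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the existence of homogeneous spaces in algebraic supergeometry.
The ground field $K$ is arbitrary of characteristic $\neq 2$, and all superalgebras are supercommutative.

An \emph{algebraic supergroup} $G$ is a group-valued functor on superalgebras that is represented by a
finitely generated Hopf superalgebra. A quotient of this Hopf superalgebra represents a
\emph{closed supersubgroup} $H$. The \emph{quotient sheaf} $G \tilde{/} H$ is obtained by sheafifying
$R \mapsto G(R)/H(R)$ in the fppf topology. We write $G_{ev} \supseteq H_{ev}$ for the underlying
ordinary group schemes, which need not be reduced, and $\fg_1 \supseteq \fh_1$ for the odd parts of the
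Lie superalgebras. By a classical theorem, the quotient $X$ of $G_{ev}$ by $H_{ev}$ is a scheme of finite type.

Brundan, who had used such quotients in representation theory \cite{br}, asked whether $G \tilde{/} H$
is always a superscheme. Masuoka and Zubkov \cite[Theorem 0.1]{mz} showed that it is. We reprove their
theorem in the following form, where $\bA^{0|r}$ denotes the purely odd affine superspace.

\begin{theorem}\label{mainthm}
For every closed supersubgroup $H$ of an algebraic supergroup $G$, the quotient sheaf $G \tilde{/} H$
is a Noetherian superscheme. More precisely, it has an open covering by affine superschemes isomorphic to
\[ \bA^{0|r} \times U, \qquad r = \dim \fg_1 - \dim \fh_1, \]
where $U$ runs through a finite affine open covering of $X$.
\end{theorem}

Several proofs are known. The original one \cite{mz} reduces to the classical theorem by means of a
comparison of functorial with geometric superschemes, an embedding into a supergrassmannian, the tensor
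product decomposition of Hopf superalgebras \cite{amas}, and a super version of Oberst's affineness
criterion, obtained by bosonization. The work closest to ours is that of Masuoka and Takahashi \cite{mt}.
Over each affine open subset of $X$ they construct an $H$-equivariant model of $G$ by Hopf-algebraic
methods, apply the same affineness criterion, and glue the resulting quotients. They show that the
structure sheaf of $G \tilde{/} H$ is locally an exterior algebra, so the local form stated in
Theorem \ref{mainthm} is due to them. An extension to non-affine $G$ is given in \cite{mz2}.
In positive characteristic, \cite[Remark 9.11]{mz} gives another argument through the Frobenius kernel,
which depends on the theory of quotients by normal supersubgroups, on quotients of finite supergroups,
and on descent of affine morphisms. Coulembier and Sherman \cite{cs} develop that approach in more general
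tensor categories. Over $\mathbb{C}$, Fioresi, Kwok and Taylor \cite{fkt} realize the quotient as an
orbit in a supergrassmannian.

Our proof shares with \cite{mz} and \cite{mt} the use of the classical theorem, and needs none of the other
tools just listed. The idea is as follows. In general $\fh_1$ has no $H_{ev}$-stable complement in $\fg_1$.
We therefore put the odd directions transversal to $H$ on the \emph{left} of a point $g$ of $G_{ev}$,
where right multiplication by $H$ does not disturb them. They must then be complementary to $\Ad(g)\fh_1$,
and this is an open condition on the image of $g$ in $X$. Where it holds, we show that every point of $G$
is uniquely a product
\[ (1 + x_1a_1) \cdots (1 + x_ra_r) \cdot g \cdot (1 + y_1b_1) \cdots (1 + y_sb_s). \]
Here the $x_i$ span the chosen complement, the $y_j$ form a basis of $\fh_1$, and the $a_i$, $b_j$ are odd
parameters. The coset of this point is recorded exactly by $(a_1, \dots, a_r)$ and $gH_{ev}$, and these are
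the coordinates of our chart.

The construction is modelled on the transversal slices of Lie theory and on the standard charts of a
Grassmannian. With all odd factors on one side of $g$, the factorization is the known decomposition of
\cite[Theorem 4.5]{amas}, in the form of ordered products found in Gavarini \cite{gav} and in
Masuoka and Shibata \cite{ms}. Passing to associated graded superalgebras, as we do in Lemma \ref{thin},
is also a standard device; see \cite[Section 2]{mt}. What we add is the two-sided factorization and its use
as a chart. The one-sided one comes out as a special case and is not assumed.

Section \ref{sheaves} fixes the language, states the classical theorem, and checks that $H$-stable open
subfunctors of $G$ give open subfunctors of the quotient. Section \ref{factorization} proves the
factorization, and Section \ref{proofmain} deduces Theorem \ref{mainthm}. In Section \ref{properties}
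we read off two further results of \cite{mz} from the charts.

\section{$K$-functors and quotient sheaves}\label{sheaves}

An \emph{algebra} is a purely even superalgebra, and a \emph{field} is a field extension of $K$.
For a superalgebra $R = R_0 \oplus R_1$ put
\[ I_R = RR_1, \qquad \overline{R} = R/I_R. \]
The ideal $I_R$ is nil, and it is nilpotent if $R$ is finitely generated. Hence a non-zero superalgebra has
a morphism to a field, and the nilpotent elements are those killed by all such morphisms.

We use the definitions of \cite{z} and \cite{mz}. A \emph{$K$-functor} $F$ is a functor from superalgebras
to sets, and $z_S$ denotes the image of $z \in F(R)$ under a given morphism $R \to S$. The
\emph{affine superscheme} $SSp~A$ is the $K$-functor represented by $A$. Thus
$\bA^{0|n} = SSp \wedge(\theta_1, \dots, \theta_n)$ is the functor $R \mapsto R_1^{\oplus n}$.
An ordinary scheme $Y$ is regarded as the $K$-functor $R \mapsto Y(R_0)$, so that $\Spec C = SSp~C$
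for an algebra $C$.

A superideal $\fa \subseteq A$ defines the subfunctor
$D(\fa)(R) = \{ g : A \to R \mid g(\fa)R = R \}$ of $SSp~A$. A subfunctor of $F$ is \emph{open} if its
pre-image under every morphism $SSp~R \to F$ has the form $D(J)$. Open subfunctors $F_i$ form an
\emph{open covering} if $F(L) = \bigcup_i F_i(L)$ for all fields $L$. A \emph{Noetherian superscheme} is a
Zariski sheaf that has a finite open covering by affine superschemes with Noetherian coordinate superalgebras.

An \emph{fppf covering} of $R$ is a faithfully flat, finitely presented $R$-superalgebra $R'$, and a
\emph{$K$-sheaf} is a sheaf for these coverings which preserves finite products. Every $K$-sheaf is a
Zariski sheaf. Affine superschemes are $K$-sheaves, by the exactness of
$R \to R' \rightrightarrows R' \otimes_R R'$. A morphism $F \to \widetilde{F}$ to a $K$-sheaf is a
sheafification if and only if it has the following two properties; see \cite[Section 2.3]{vist}.
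\begin{itemize}
\item[(S1)] Each element of $\widetilde{F}(R)$ comes from $F$ over some fppf covering of $R$.
\item[(S2)] Two elements of $F(R)$ with the same image become equal over some fppf covering of $R$.
\end{itemize}

From now on $G = SSp~A$ is an algebraic supergroup and $H$ is a closed supersubgroup. We have
$G_{ev} = \Spec \overline{A}$ and $G_{ev}(R) = G(R_0) \subseteq G(R)$, and likewise for $H$.
The only substantial result that we quote is the following one on ordinary group schemes.

\begin{theorem}[{\cite[III, \S 3, 5.4]{dg}; \cite[Part I, 5.6--5.7]{jan}}]\label{classical}
There exist a scheme $X$ of finite type over $K$ and an affine, faithfully flat morphism
$p : G_{ev} \to X$ such that, for every algebra $C$, the non-empty fibers of $G_{ev}(C) \to X(C)$
are the cosets $gH_{ev}(C)$.
\end{theorem}

Note that $p$ is finitely presented, and hence open.

Put $Q = G \tilde{/} H$, and let $\pi : G \to Q$ be the quotient morphism. A \emph{lift} of $z \in Q(R)$
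is a point $g \in G(R')$, where $R'$ is an fppf covering of $R$, such that $\pi(g) = z_{R'}$.
Lifts exist by (S1). Since $R \to R'$ is injective, we have $G(R) \cap H(R') = H(R)$. So (S2) gives,
for $g, g' \in G(R)$,
\begin{equation}\label{coset}
\pi(g) = \pi(g') \iff g' \in gH(R).
\end{equation}

Let $\Omega$ be an open subfunctor of $G$ that is stable under right multiplication by $H$. The points of $Q$
having a lift in $\Omega$ form a subsheaf $Q_\Omega$. By (S1) and (S2), it is the sheafification of
$R \mapsto \Omega(R)/H(R)$.

\begin{lemma}\label{open}
1. $Q_\Omega$ is open in $Q$, and $\pi^{-1}(Q_\Omega) = \Omega$.

2. If $H$-stable open subfunctors $\Omega_i$ cover $G$, then the $Q_{\Omega_i}$ cover $Q$.
\end{lemma}

\begin{proof}
1. Write $\Omega = D(\fa)$. Let $z \in Q(R)$, choose any lift $g \in G(R')$, and put $\fb = g(\fa)R'$. Then
\begin{equation}\label{criterion}
z \in Q_\Omega(R) \iff \fb = R'.
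\end{equation}
Indeed, if $z$ has a lift in $\Omega(R'')$, then by \eqref{coset} the image of $g$ lies in
$\Omega(R' \otimes_R R'')$, and $\fb = R'$ by faithful flatness. The converse is clear. Taking $R' = R$
gives $\pi^{-1}(Q_\Omega) = \Omega$.

Put $J = R \cap \fb$ and $T = (R'/\fb) \otimes_R R'$. By \eqref{coset}, the images $g_1, g_2 \in G(T)$ of $g$
through the two tensor factors lie in the same $H(T)$-coset. As $g_1(\fa) = 0$, no morphism from $T$ to a
field takes $g_1$ into $\Omega$. The same is then true of $g_2$, so $g_2(\fa)$ consists of nilpotent
elements. By flatness, $R'/JR' = (R/J) \otimes_R R'$ embeds in $T$. Therefore the elements of $\fb$ are
nilpotent modulo $JR'$.

For any morphism $R \to S$, the superalgebra $S' = R' \otimes_R S$ is an fppf covering of $S$, and $g_{S'}$
is a lift of $z_S$. Hence \eqref{criterion} gives
\[ z_S \in Q_\Omega(S) \iff \fb S' = S' \iff JS' = S' \iff JS = S. \]
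Thus the pre-image of $Q_\Omega$ under $z : SSp~R \to Q$ is $D(J)$.

2. Let $z \in Q(L)$ with $L$ a field. Take a lift $g \in G(R')$ and a morphism from $R'$ to a field $L'$.
Then $g_{L'}$ lies in some $\Omega_i(L')$, so $z_{L'} \in Q_{\Omega_i}(L')$. The pre-image of $Q_{\Omega_i}$
in $SSp~L$ is therefore $D(J)$ with $J \neq 0$, which means that $z \in Q_{\Omega_i}(L)$.
\end{proof}

\section{A two-sided factorization}\label{factorization}

Call a superalgebra $R$ \emph{thin} if the product of any two odd elements of $R$ is zero. The next lemma
is an inverse function theorem in the odd directions.

\begin{lemma}\label{thin}
Let $B$ be a finitely generated superalgebra, and let
$E = C \otimes \wedge(\theta_1, \dots, \theta_n)$ with $C$ an algebra. A morphism $SSp~E \to SSp~B$
that is bijective on $R$-points for all thin $R$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\phi : B \to E$ be the corresponding morphism. Since $B/I_B^2$ and $E/I_E^2$ are the largest thin
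quotients of $B$ and $E$, Yoneda's Lemma shows that $\phi$ induces an isomorphism between them. Its even and
odd parts are isomorphisms
\[ \overline{B} \simeq C, \qquad I_B/I_B^2 \simeq I_E/I_E^2 = \bigoplus_i C\theta_i. \]
Choose odd elements $\beta_i \in B$ with $\phi(\beta_i) \equiv \theta_i$ modulo $I_E^2$. They generate
$I_B/I_B^2$, so the products $\beta_{i_1} \cdots \beta_{i_k}$ with $i_1 < \dots < i_k$ generate
$I_B^k/I_B^{k+1}$ over $\overline{B}$. These products are sent to a $C$-basis of $I_E^k/I_E^{k+1}$.
Hence $I_B^k/I_B^{k+1} \to I_E^k/I_E^{k+1}$ is bijective for every $k$. As $I_B$ and $I_E$ are nilpotent,
$\phi$ is bijective.
\end{proof}

We next describe the points of $G$ with values in thin superalgebras. Let $\varepsilon$ be the counit of $A$,
and put $A_0^+ = A_0 \cap \operatorname{Ker} \varepsilon$. The finite-dimensional space
$\fg_1 = (A_1/A_0^+A_1)^*$ consists of the linear forms on $A$ that vanish on $A_0 \oplus A_0^+A_1$.
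The adjoint action of $G_{ev}$ on it is given, in sigma notation, by
\[ (\Ad(g)x)(f) = \sum g(f_{(1)})\, x(f_{(2)})\, g^{-1}(f_{(3)}), \qquad f \in A. \]
The subspace $\fh_1 \subseteq \fg_1$, defined in the same way from $H$, is stable under $H_{ev}$.

Regard $v \in \fg_1 \otimes R_1$ as a linear map $A \to R_1$. If the product of any two values of $v$ is zero,
then $f \mapsto \varepsilon(f) + v(f)$ is a superalgebra morphism, and we denote it by $1 + v \in G(R)$.
This applies to all $v$ if $R$ is thin. For arbitrary $R$ it applies to $v = xa$ with $x \in \fg_1$ and
$a \in R_1$, because $a^2 = 0$.

If $R$ is thin, then $R \to \overline{R} = R_0$ is a retraction, and the kernel of $G(R) \to G(R_0)$
consists precisely of the points $1 + v$. So every point of $G(R)$ is uniquely of the form
\begin{equation}\label{semidirect}
(1 + v)g, \qquad v \in \fg_1 \otimes R_1,\ g \in G(R_0).
\end{equation}
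Since the product in $G(R)$ is the convolution, we have for thin $R$
\begin{equation}\label{rules}
(1 + v)(1 + w) = 1 + (v + w), \qquad g(1 + v) = (1 + \Ad(g)v)\,g.
\end{equation}

A sequence $\bx = (x_1, \dots, x_r)$ in $\fg_1$ defines a morphism of $K$-functors
\[ e_\bx : \bA^{0|r} \to G, \qquad e_\bx(a) = (1 + x_1a_1) \cdots (1 + x_ra_r). \]
Fix a basis $\by = (y_1, \dots, y_s)$ of $\fh_1$, so that $e_\by$ takes values in $H$, and let
$r = \dim \fg_1 - s$. Define $V_\bx \subseteq G_{ev}$ by declaring that $g \in G_{ev}(C)$, for an algebra $C$,
lies in $V_\bx(C)$ when
\begin{equation}\label{basis}
x_1, \dots, x_r,\ \Ad(g)y_1, \dots, \Ad(g)y_s \quad \text{is a $C$-basis of } \fg_1 \otimes C.
\end{equation}
This is the principal open subscheme $\Spec \overline{A}_d$, where $d \in \overline{A}$ is the determinant of
these vectors in a basis of $\fg_1$.

For $g \in G(R)$ let $\overline{g} \in G_{ev}(\overline{R})$ be its reduction modulo $I_R$. Given an open
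subscheme $V \subseteq G_{ev}$, put
\[ \Omega_V(R) = \{ g \in G(R) \mid \overline{g} \in V(\overline{R}) \}. \]
Because $I_R$ is nil, $\Omega_V$ is the open subfunctor $D(\fa)$, where $\fa \subseteq A$ is the pre-image of an
ideal of $\overline{A}$ defining the complement of $V$. For the same reason,
$\Omega_V(R) \cap G(R_0) = V(R_0)$.

\begin{prop}\label{product}
For every open subscheme $V \subseteq V_\bx$, the morphism
\[ \mu : \bA^{0|r} \times V \times \bA^{0|s} \to \Omega_V, \qquad \mu(a, g, b) = e_\bx(a)\, g\, e_\by(b) \]
is an isomorphism.
\end{prop}

\begin{proof}
The reduction of $e_\bx(a)\, g\, e_\by(b)$ is $\overline{g}$, so this point lies in $\Omega_V$ if and only if
$g$ lies in $V$. It therefore suffices to treat $V = V_\bx$. In that case the source of $\mu$ is represented by
$\overline{A}_d \otimes \wedge(\theta_1, \dots, \theta_{r+s})$, and the target by the localization of $A$ at an
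even pre-image of $d$. By Lemma \ref{thin} we need only consider points in a thin superalgebra $R$.
There \eqref{rules} gives
\[ \mu(a, g, b) = \Bigl( 1 + \sum_i x_ia_i + \sum_j (\Ad(g)y_j)\, b_j \Bigr)\, g. \]
By \eqref{semidirect}, each point of $\Omega_V(R)$ is uniquely $(1 + v)g$ with $g \in V(R_0)$ and
$v \in \fg_1 \otimes R_1 = (\fg_1 \otimes R_0) \otimes_{R_0} R_1$. By \eqref{basis}, this $v$ is uniquely
$\sum_i x_ia_i + \sum_j (\Ad(g)y_j)\, b_j$ with $a_i, b_j \in R_1$.
\end{proof}

When $G = H$, the sequence $\bx$ is empty and $V_\bx = H_{ev}$. We thus recover the known one-sided
decomposition.

\begin{corollary}\label{onesided}
For every superalgebra $R$, each point of $H(R)$ is uniquely of the form $h\, e_\by(b)$ with
$h \in H(R_0)$ and $b \in \bA^{0|s}(R)$.
\end{corollary}

\section{Proof of the main theorem}\label{proofmain}

\subsection{}\label{cover}
We first choose the covering of $X$. Let $\bx$ run through the subsequences of length $r$ of a fixed basis of
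$\fg_1$. If $L$ is a field and $g \in G_{ev}(L)$, then the independent vectors $\Ad(g)y_j$ can be completed to
a basis of $\fg_1 \otimes L$ by one of these $\bx$. So the $V_\bx$ cover $G_{ev}$.

Replacing $g$ by $gh$ with $h \in H_{ev}(C)$ amounts to replacing $\by$ by another basis of $\fh_1 \otimes C$,
which does not affect \eqref{basis}. Hence $V_\bx$ is $H_{ev}$-stable. By Theorem \ref{classical}, it is the
full pre-image of the open subset $p(V_\bx)$ of $X$. Therefore $X$ has a finite affine open covering
$\{ U_i \}$ such that each $V_i = p^{-1}(U_i)$ lies in some $V_\bx$.

The open subfunctors $\Omega_i = \Omega_{V_i}$ cover $G$. They are $H$-stable, since
$\overline{gh} = \overline{g}\, \overline{h}$ and $V_i$ is $H_{ev}$-stable. By Lemma \ref{open}, the
$Q_{\Omega_i}$ form a finite open covering of $Q$.

\subsection{}\label{chart}
Fix $i$ and drop it from the notation, and choose $\bx$ with $V \subseteq V_\bx$.
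By Proposition \ref{product} we can define a morphism
\begin{equation}\label{q}
q : \Omega \to \bA^{0|r} \times U, \qquad q\bigl( e_\bx(a)\, g\, e_\by(b) \bigr) = (a, p(g)).
\end{equation}
We claim that it induces an isomorphism $Q_\Omega \simeq \bA^{0|r} \times U$.

Let $\omega = e_\bx(a)\, g\, e_\by(b) \in \Omega(R)$. Since $e_\by(b) \in H(R)$, Corollary \ref{onesided} gives
\[ \omega H(R) = e_\bx(a)\, g H(R)
= \{ e_\bx(a)\, gh\, e_\by(b') \mid h \in H(R_0),\ b' \in \bA^{0|s}(R) \}. \]
By Theorem \ref{classical} for the algebra $R_0$, the right-hand side is exactly the fiber of $q$ through
$\omega$. Thus $q$ induces injections
\[ \Omega(R)/H(R) \hookrightarrow (\bA^{0|r} \times U)(R), \]
and (S2) holds.

To verify (S1), let $(a, u) \in (\bA^{0|r} \times U)(R)$, so that $u$ is a morphism $K[U] \to R_0$.
By Theorem \ref{classical}, $V$ is affine and $K[V]$ is an fppf covering of $K[U]$. Hence
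$R' = R \otimes_{K[U]} K[V]$ is an fppf covering of $R$. The canonical morphism $K[V] \to R'_0$ is a point
$g \in V(R'_0)$ with $p(g) = u_{R'}$, and so $q(e_\bx(a_{R'})\, g) = (a, u)_{R'}$.

As $\bA^{0|r} \times U$ is an affine superscheme, it is a $K$-sheaf, and the claim follows. Its coordinate
superalgebra $\wedge(\theta_1, \dots, \theta_r) \otimes K[U]$ is Noetherian, being finite over $K[U]$.
The $K$-sheaf $Q$ therefore has a finite open covering by the Noetherian affine superschemes
$\bA^{0|r} \times U_i$. This proves Theorem \ref{mainthm}. \qed

\section{Some properties of the quotient}\label{properties}

The charts describe $\pi$ as well as $Q$. This gives quick proofs of the following two results of
\cite[Section 9]{mz}. We write $F_{res}$ for the restriction of a $K$-functor $F$ to algebras.

\begin{corollary}\label{cor}
1. The morphism $\pi : G \to G \tilde{/} H$ is affine and faithfully flat.

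2. There is a canonical isomorphism $X \simeq (G \tilde{/} H)_{res}$.
\end{corollary}

\begin{proof}
Keep the notation of Section \ref{chart}.

1. Both properties are local on the target. We have $\pi^{-1}(Q_\Omega) = \Omega$, and by \eqref{q} the
morphism $\Omega \to Q_\Omega$ is identified with
\[ \bA^{0|r} \times V \times \bA^{0|s} \to \bA^{0|r} \times U, \qquad (a, g, b) \mapsto (a, p(g)). \]
This is affine and faithfully flat because $p$ is.

2. The functor $Q_{res}$ is an fppf sheaf on algebras, so $\pi$ induces a morphism $j : X \to Q_{res}$ with
$jp = \pi|_{G_{ev}}$. The pre-image of $(Q_\Omega)_{res}$ is an open subscheme of $X$ whose pre-image under $p$
is $V$, so it equals $U$. Since $\bA^{0|r}(C)$ is a single point for an algebra $C$, we have
$(Q_\Omega)_{res} \simeq U$, and by \eqref{q} the restriction of $j$ to $U$ becomes the identity.
Thus $j$ is a morphism of Zariski sheaves which is an isomorphism over each member of an open covering,
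and so it is an isomorphism.
\end{proof}

\end{document}
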